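# Kernel least-squares collocation for surface diffusion: linear oversampling, sharp rates, and the role of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Cheung and Ling proved that kernel least-squares collocation for diffusion on a closed $d$-dimensional surface converges with order $m-2-d/2$, using $N$ centers and at least a multiple of $N^{m/(m-2)}$ collocation points. We prove the optimal order $m-2$ with $O(N)$ points, and order up to $2m-2$ for Matérn kernels. We then treat the time-stepping schemes used in practice. With suitable positive weights, the method of lines is optimal in both the number of centers and the number of samples, and least-squares BDF schemes are unconditionally stable. Without weights, the BDF schemes converge when $\tau\ge Ch^2$. This restriction cannot be dropped: the unweighted schemes can diverge on quasi-uniform points at any amount of oversampling.

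## 1. Setting and previous results

Let $M\subset\mathbb R^D$ be a compact connected $C^\infty$ manifold without boundary, of dimension $1\le d<D$. Consider
$$Ru:=\dot u+Lu=f\ \text{ on }M\times(0,T),\qquad u(0)=g,\qquad L=-\operatorname{div}(A\nabla),$$
where $A(x,t)$ is smooth, symmetric and positive definite on tangent spaces. Put $\|v\|_r=\|(1-\Delta)^{r/2}v\|_{L^2}$ and
$$X^r=L^2(0,T;H^r)\cap H^1(0,T;H^{r-2})\ \subset\ C([0,T];H^{r-1}).$$
The error functional $\mathcal E_2$ of [1] is equivalent to $\|\cdot\|_{X^2}^2$.

Let $\Psi(x,y)=\Phi(x-y)$ on $M\times M$, where $\Phi$ is real and even and
$$\hat\Phi(\omega)\simeq(1+|\omega|^2)^{-m-(D-d)/2},\qquad m>1+d/2,\quad m\ge2 .$$
The kernel is *Matérn* if $\hat\Phi=c(\kappa^2+|\omega|^2)^{-m-(D-d)/2}$. Set $\bar m=2m$ for Matérn kernels and $\bar m=m$ otherwise. The native space norm is $\|\cdot\|_\Psi$.

For a finite set $Y\subset M$, let $h_Y$ and $q_Y$ be its geodesic fill distance and separation radius. Call $Y$ *quasi-uniform* if $h_Y\le\rho q_Y$, with $\rho$ fixed. Throughout, $Z$ is quasi-uniform, $N=|Z|$, and $h=h_Z\le h_0$ for a small constant $h_0$. The trial space is $V=\operatorname{span}\{\Psi(\cdot,z):z\in Z\}$.

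For positive weights on a collocation set $Y$, put $(v,\phi)_w=\sum_y w_yv(y)\phi(y)$, with seminorm $|\cdot|_w$. For the *equal weights* $w_y=h_Y^d$ we write $|\cdot|_Y$. Let $P$ and $P_w$ be the projections onto $V$ that are orthogonal for the $L^2$ product $(\cdot,\cdot)$ and for $(\cdot,\cdot)_w$, respectively.

Three methods appear in [1], all with equal weights.

**(LS)** Minimize over $H^1(0,T;V)$ the functional
$$\int_0^T|Rv-f|_Y^2\,dt+h_Y^{-2}J_0(v(0)),\qquad J_0(\chi)=|\chi-g|_Y^2+\alpha^2h_Y^d\|\chi\|_\Psi^2 ,$$
where $\alpha\ge0$. The value $v(0)$ is either free or fixed to be the minimizer $g_\alpha\in V$ of $J_0$.

**(MOL)** Solve $\dot U=P_w(f-LU)$ with $U(0)=P_wg$.

**(BDF)** Let $t_n=n\tau$ and $\bar\partial U^n=\tau^{-1}\sum_{j=0}^p\gamma_jU^{n-j}$, where $\gamma(\zeta)=\sum_j\gamma_j\zeta^j=\sum_{l=1}^p(1-\zeta)^l/l$. For $n\ge p$, choose $U^n\in V$ to minimize $|\bar\partial U^n+LU^n-f(t_n)|_w$.

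### Previous results

The main theorem of Chen, Cheung and Ling [1] concerns (LS) on hypersurfaces, and its proof takes $A$ independent of time. It assumes $m\ge\lfloor3+d/2\rfloor$ and quasi-uniform $Y$ with $h_Y^{m-2}\le ch^m$, so that $|Y|\gtrsim N^{m/(m-2)}$. Its conclusion is
$$\|u-U\|_{X^2}\lesssim h^{m-2-d/2}\|u\|_{X^m}+\big(h^{m-1}+h_Y^{-1}h^{m-d/2}+\alpha h_Y^{d/2-1}\big)\|g\|_m .$$
The authors observe that linear oversampling suffices numerically and leave its analysis open. I know of no later improvement of this estimate. The eigenvalue stability of (MOL) is studied numerically in [2].

For *elliptic* equations more is known. The order $m-2$ is due to Cheung, Ling and Schaback [3]. Hangelbroek, Narcowich and Ward [4] prove stability and error bounds on spheres with $|Y|\simeq N$. Chen, Ling and Yun [5] show that exact quadrature weights are unnecessary.

For evolution equations, [6] analyzes a weak-form Galerkin method on spheres. The paper [7] treats oversampling for advection as a Galerkin method with inexact quadrature, a viewpoint we also use.

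## 2. New results

Fix $\sigma$ and $s$ with
$$2+d/2<\sigma\le\bar m,\qquad d/2<s\le\sigma-2,\qquad s+2<2m-d/2 .$$
For each such $\sigma$ a suitable $s$ exists, because $m>1+d/2$. Constants may depend on $M,A,T,\Phi,\rho,p$ and the Sobolev indices. They do not depend on $Z,Y,\tau,\alpha$ or $u$.

**Theorem 1 (linear oversampling and optimal order).** There is $c_0>0$ with the following property. If $Y$ is quasi-uniform, $h_Y\le c_0h$ and $u\in X^\sigma$, then either version of (LS) has a unique solution, and
$$\|u-U\|_{X^2}\le C\big(h^{\sigma-2}\|u\|_{X^\sigma}+\alpha h_Y^{d/2}h^{-1}\|g\|_m\big).$$
The last term is omitted if $\alpha=0$.

For example, take $d=2$ and $m=4$. Then [1] needs $|Y|\gtrsim N^2$ and gives at best $O(h)$. Theorem 1 needs $|Y|\simeq N$ and gives $O(h^2)$ for the same solutions. With the Matérn kernel it gives $O(h^6)$ for smooth solutions. It also allows time-dependent $A$ and, for $d\ge2$, every $C^2$ Matérn kernel.

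For the other two methods, put $\|v\|_{a,\eta}=\|v\|_0+\eta^a\|v\|_a$. The *defect* of the weights is the least $\varepsilon$ such that
$$|(v,\phi)_w-(v,\phi)|\le\varepsilon\|v\|_{s,h}\|\phi\|_{s,h}\qquad(v,\phi\in H^s).$$
Lemma 2 below applies to every $Y$ with $h_Y\le h$. It shows that Voronoi cell volumes have $\varepsilon\le C(h_Y/h)^{\min(s,1)}$, and it constructs positive *corrected weights* with $\varepsilon\le C(h_Y/h)^s$. Thus a small defect requires only linear oversampling.

**Theorem 2 (method of lines).** There is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and $u\in X^\sigma$, then (MOL) is well defined and
$$\|u-U\|_{X^r}\le C(h^{\sigma-r}+\varepsilon h^{\sigma-2})\|u\|_{X^\sigma},\qquad0\le r\le2 .$$
In particular, let $\sigma<2m-d/2$ and $s=\sigma-2$. For quasi-uniform $Y$ with $h_Y\le c_0h$ and corrected weights,
$$\|u-U\|_{X^r}\le C\big(N^{-(\sigma-r)/d}+|Y|^{-(\sigma-2)/d}\big)\|u\|_{X^\sigma}.\tag{1}$$
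Up to the constant, (1) cannot be improved by any method that takes values in a fixed $N$-dimensional space and uses only $g$ and $f|_{Y\times[0,T]}$. The order in Theorem 1 is also optimal, for every admissible $\sigma$.

With $\sigma=m$, the oversampling assumed in [1] therefore gives the full order $h^m$ in $L^2(0,T;L^2)$.

**Theorem 3 (fully discrete scheme).** Let $A$ be independent of time, $1\le p\le6$ and $\tau\le\min(1,T/p)$. Assume one of the following:

- (a) the weights satisfy $\varepsilon\le\varepsilon_0$;
- (b) the weights are equal, $Y$ is quasi-uniform, $h_Y\le c_0h$, and $\tau\ge C_0h^2$ for a sufficiently large constant $C_0$.

Then (BDF) is well defined. With $n$ ranging over $p\le n\le T/\tau$,
$$\max_n\|u(t_n)-U^n\|_1+\Big(\tau\sum_n\|u(t_n)-U^n\|_2^2\Big)^{1/2}\le C\big((h^{\sigma-2}+\tau^p)\|u\|_*+\delta_0\big).$$
Here $\|u\|_*=\|u\|_{C([0,T];H^\sigma)}+\|u\|_{C^{p+1}([0,T];H^{\sigma-2})}$, and $\delta_0=\tau^{-1/2}\max_{j<p}\|U^j-P_wu(t_j)\|_0$ is the starting error.

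**Corollary 4 (explicit oversampling ratios).** Let $A$ be independent of time, $b>1$ and $N>1/(b-1)$. Let $Y$ be quasi-uniform with $c_0h/2\le h_Y\le c_0h$.

- Theorem 1 remains true when the sums in (LS) are restricted to a suitable subset of at most $\lceil2bN\rceil$ points.
- Theorem 3(b) remains true when the sum in (BDF) is restricted to a suitable subset, depending on $\tau$, of at most $\lceil bN\rceil$ points.

Here $C$ and $C_0$ also depend on $b$, while $h_Y$ and $P_w$ still refer to the full set.

**Theorem 5 (divergence without weights).** Let $M$ be the unit circle, $L=-\partial_x^2$, $f=0$, and let $\Psi$ be Matérn with integer $m\ge3$. There are $c>0$, equispaced sets $Z_k$ of $2(m+1)k$ points, and sets $Y_{k,\ell}$ of $2k\ell$ points with uniformly bounded mesh ratio, such that the following holds with equal weights for all $k\ge k_0$ and $\ell\ge\ell_0$.

1. The operator $-P_wL$ on $V$ has an eigenvalue with real part at least $ch^{-2}$.
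2. For $p=1$ and $\tau\le ch^2$, the one-step map of (BDF) has spectral radius at least $\exp(c\tau h^{-2})$.
3. Take any sequences $\ell_k\ge\ell_0$ and $\tau_k\le ch_{Z_k}^2$ with $T/\tau_k\in\mathbb N$. For each of these two schemes there is $g\in C^\infty$ such that the numerical solutions at time $T$, started from $P_wg$, are unbounded in $L^2$ as $k\to\infty$.

So the scale $h^2$ in Theorem 3(b) is sharp for $p=1$, and the parabolic case differs from the elliptic case of [5].

Theorem 5 also shows that the fully discrete statements in [1, Section 4] need an additional hypothesis. Letting $\tau\to0$ in them would give convergence of unweighted (MOL) whenever $\ell_k$ grows fast enough. The argument there minimizes a sum over time levels one term at a time, although each unknown occurs in several terms.

**Limitations.** The constants $c_0,\varepsilon_0,C_0$ are not computed, and finite smoothness of $M$ is not tracked. Corollary 4 concerns selected points, not arbitrary sets of that size.

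## 3. Tools

We use the following standard facts.

**(F1)** The native space is $H^m$, with equivalent norms. If $v\in H^m$ vanishes on $Z$, then $\|v\|_0\le Ch^m\|v\|_m$ [11].

**(F2)** For real $r$, the maps $1+L(t):H^{r+2}\to H^r$ are isomorphisms, uniformly in $t$. The map $v\mapsto(Rv,v(0))$ is an isomorphism from $X^r$ onto $L^2(0,T;H^{r-2})\times H^{r-1}$. For $r=1$ this is Lions' theorem [16]. The general case follows by conjugation with $(1-\Delta)^{(r-1)/2}$, which changes $L$ by a first-order operator.

Let $S_\eta$ be the spectral projection of $1-\Delta$ onto $[1,\eta^{-2}]$. If $\chi_i$ are rescaled smooth bumps of height one in disjoint balls of radius $\eta$, then
$$\Big\|\sum c_i\chi_i\Big\|_a\le C\eta^{d/2-a}|c|_{\ell^2}\qquad(a\ge0).\tag{2}$$
This follows by scaling for integer $a$, and by interpolation otherwise.

### Sampling and quadrature

**Lemma 1.** Let $a>d/2$ and $0<\delta\le\eta\le h_0$. Put $\operatorname{osc}_\delta v(x)=\sup_{\operatorname{dist}(x,y)\le\delta}|v(y)-v(x)|$. Then
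$$\|\operatorname{osc}_\delta v\|_0\le C(\delta/\eta)^{\min(a,1)}\|v\|_{a,\eta}.$$

*Proof.* A partition of unity reduces the claim to $\mathbb R^d$. Take $\chi\in C_c^\infty$ equal to one on the unit ball. Apply Sobolev embedding to $y\mapsto\chi(y)(v(x+\delta y)-v(x))$, square, and integrate in $x$. Plancherel's theorem gives
$$\|\operatorname{osc}_\delta v\|_0^2\le C\int|\hat v(\xi)|^2\,\|\chi(y)(e^{i\delta y\cdot\xi}-1)\|_{H^a_y}^2\,d\xi .$$
The inner norm is at most $C|\delta\xi|$ if $|\delta\xi|\le1$, and at most $C|\delta\xi|^a$ otherwise. In both cases it is at most $C(\delta/\eta)^{\min(a,1)}(1+|\eta\xi|)^a$. ∎

**Lemma 2.** Let $\delta=h_Y\le h$, and let $w_y^0$ be the volume of the Voronoi cell of $y$. The weights $w^0$ have defect at most $C(\delta/h)^{\min(s,1)}$. There are weights with $\frac12w^0_y\le w_y\le\frac32w^0_y$ and defect at most $C(\delta/h)^s$.

*Proof.* Let $v^\flat$ equal $v(y)$ on the cell of $y$. Then $(v,\phi)_{w^0}=(v^\flat,\phi^\flat)$ and $|v-v^\flat|\le\operatorname{osc}_\delta v$. Lemma 1 gives the first claim, and also $|v|_{w^0}\le C\|v\|_{s,\delta}$.

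For the second claim we localize the Hahn–Banach argument of [13]. Fix an integer $k>\max(s,d)$ and a large constant $\Lambda$. Choose a maximal $\Lambda\delta$-separated set $\{x_j\}$ and assign each $y$ to a nearest $x_j$. The union $G_j$ of the cells assigned to $x_j$ satisfies
$$B(x_j,\Lambda\delta/4)\subset G_j\subset B_j:=B(x_j,2\Lambda\delta).$$
Let $\pi$ be a polynomial of degree less than $k$ in normal coordinates on $B_j$. By scaling and equivalence of norms on polynomials,
$$\|\pi-\pi^\flat\|_{L^1(G_j)}\le C\Lambda^{-1}\|\pi\|_{L^1(G_j)}\le\tfrac13\|\pi\|_{L^1(G_j)} .$$
Hence $|\int_{G_j}(\pi-\pi^\flat)|\le\frac12\sum_{y\in G_j}w_y^0|\pi(y)|$. Hahn–Banach gives numbers $|c_y|\le\frac12$ such that the weights $w_y=(1+c_y)w_y^0$ integrate every such $\pi$ exactly over $G_j$.

The Bramble–Hilbert lemma and the bounded overlap of the $B_j$ now give
$$\Big|\sum w_yF(y)-\int F\Big|\le C\delta^d\sum_j\inf_\pi\|F-\pi\|_{L^\infty(B_j)}\le C\delta^k\|F\|_{W^{k,1}} .$$
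Put $E(v,\phi)=(v,\phi)_w-(v,\phi)$, $v_1=S_\delta v$ and $\phi_1=S_\delta\phi$. By Leibniz' rule and interpolation,
$$|E(v_1,\phi_1)|\le C\delta^k(\|v_1\|_k\|\phi_1\|_0+\|v_1\|_0\|\phi_1\|_k)\le C\delta^s(\|v\|_s\|\phi\|_0+\|v\|_0\|\phi\|_s).$$
Moreover, $E$ is bounded with respect to $\|\cdot\|_{s,\delta}$, and $\|v-v_1\|_{s,\delta}\le2\delta^s\|v\|_s$. So each of $E(v_1,\phi_1)$, $E(v-v_1,\phi)$ and $E(v_1,\phi-\phi_1)$ is bounded by $C(\delta/h)^s\|v\|_{s,h}\|\phi\|_{s,h}$. ∎

For quasi-uniform $Y$ we have $w_y^0\simeq h_Y^d$. Therefore, if $h_Y\le h$,
$$|\phi|_Y\le C\|\phi\|_{s,h},\qquad\|\phi\|_0\le C|\phi|_Y+C(h_Y/h)^{\min(s,1)/2}\|\phi\|_{s,h}.\tag{3}$$

**Lemma 3.** Let $W\subset H^s$ be finite-dimensional, with $\|\chi\|_{s,h}\le K\|\chi\|_0$ on $W$. Let $\Pi$ and $\Pi_w$ denote the $L^2$-orthogonal and $w$-orthogonal projections onto $W$. Suppose that either

- (a) $\varepsilon K^2\le1/2$, or
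- (b) the weights are equal, $Y$ is quasi-uniform, and $h_Y/h$ is sufficiently small in terms of $K$.

Then $\|\chi\|_0\le C|\chi|_w$ on $W$, and $\|\Pi_w\phi\|_0\le C\|\phi\|_{s,h}$. In case (a), also
$$\|(\Pi_w-\Pi)\phi\|_0\le C_K\,\varepsilon\|\phi\|_{s,h}.$$

*Proof.* The first bound follows by absorption from the definition of $\varepsilon$, or from (3). The second follows from $|\Pi_w\phi|_w\le|\phi|_w\le C\|\phi\|_{s,h}$. In case (a), put $\chi=(\Pi_w-\Pi)\phi$. Since $(\phi-\Pi\phi,\chi)=0$,
$$\tfrac12\|\chi\|_0^2\le|\chi|_w^2=(\phi-\Pi\phi,\chi)_w\le\varepsilon(1+K)K\|\phi\|_{s,h}\|\chi\|_0 .\qquad∎$$

### The trial space

Estimates of the next type are known. See [8] for inverse inequalities, [9, 10] for estimates beyond the native space, and [12] for the doubling argument. We prove the form we need.

**Lemma 4.** For $v\in V$, $a<2m-d/2$ and $0\le r\le\min(a,m)$,
$$\|v\|_a\le Ch^{r-a}\|v\|_r.\tag{4}$$
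For $0\le a\le\bar m$, $-2\le r\le a$ and $r<2m-d/2$,
$$\|\phi-P\phi\|_r\le Ch^{a-r}\|\phi\|_a.\tag{5}$$

*Proof.* **The integral operator.** Let $\mathcal K=\operatorname{tr}\circ(\Phi*)\circ\operatorname{tr}^*$ be the operator with kernel $\Psi$. The trace maps $H^{b+(D-d)/2}(\mathbb R^D)$ to $H^b(M)$ for $b>0$. Hence $\mathcal K:H^{a-2m}\to H^a$ is bounded for $0<a<2m$. The reproducing property reads $(\mathcal K\nu,\phi)_\Psi=\langle\nu,\phi\rangle$.

For Matérn kernels, $\Phi*$ is a classical pseudodifferential operator. In tubular coordinates, the symbol of $\mathcal K$ is obtained by integrating the symbol of $\Phi*$ over the normal frequencies. This integration maps $S^{-b-(D-d)}$ to $S^{-b}$ for $b>0$, and it gives the principal symbol $c'|\xi|^{-2m}$ with $c'>0$. Thus
$$\mathcal K-c'(1-\Delta)^{-m}\ \text{ has order }-2m-1.\tag{6}$$
So $\mathcal K:L^2\to H^{2m}$ is Fredholm of index zero. It is injective because $\hat\Phi>0$, and hence it is an isomorphism.

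**Proof of (4).** Choose $a'\ge a$ with $m<a'<2m-d/2$, and put $b=2m-a'\in(d/2,m)$. Write $v=\mathcal K\nu$, where $\nu$ is a combination of Dirac masses on $Z$. For $\phi\in H^b$, let
$$\tilde\phi=S_h\phi+\sum_z(\phi-S_h\phi)(z)\chi_z ,$$
where the $\chi_z$ are bumps of radius $q_Z$ with $\chi_z(z)=1$. Lemma 1, applied on the disjoint balls $B(z,q_Z)$, gives
$$h^d\sum_z|(\phi-S_h\phi)(z)|^2\le C\|\phi-S_h\phi\|_{b,h}^2\le Ch^{2b}\|\phi\|_b^2 .$$
By (2), $\|\tilde\phi\|_m\le Ch^{b-m}\|\phi\|_b$. Since $\tilde\phi=\phi$ on $Z$, we have $\langle\nu,\phi\rangle=(v,\tilde\phi)_\Psi$. Therefore
$$\|v\|_{a'}\le C\|\nu\|_{-b}\le Ch^{m-a'}\|v\|_m .$$
The function $t\mapsto\log\|v\|_t$ is convex, so its slope over $[r,a]$ is at most its slope over $[m,a']$. This proves (4).

**Proof of (5).** Let $I$ be interpolation on $Z$, which is the $\Psi$-orthogonal projection onto $V$. Put $e=\phi-I\phi$. By (F1), $\|e\|_0\le Ch^m\|e\|_\Psi\le Ch^m\|\phi\|_m$. In the Matérn case, write $\phi\in H^{2m}$ as $\mathcal K\nu$. Then
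$$\|e\|_\Psi^2=(\nu,e)\le Ch^m\|\phi\|_{2m}\|e\|_\Psi ,$$
so $\|e\|_0\le Ch^{2m}\|\phi\|_{2m}$. Operator interpolation applied to $1-P$ gives (5) for $r=0$. Negative $r$ follows from $(\phi-P\phi,\psi)=(\phi-P\phi,\psi-P\psi)$.

For $0<r<a$, take nested sets $Z=Z_0\subset Z_1\subset\cdots$, with $Z_j$ maximal $2^{-j}q_Z$-separated for $j\ge1$. By (4) and the case $r=0$, the corresponding projections satisfy
$$\|P_{j+1}\phi-P_j\phi\|_r\le C(2^{-j}h)^{a-r}\|\phi\|_a .$$
Summing over $j$ proves this case.

For $r=a<\bar m$, apply the preceding case to $S_h\phi\in H^{\bar m}$, and apply (4) to $P(\phi-S_h\phi)$. The case $r=a=\bar m$ occurs only when $\bar m=m$. There we use $\|\phi-P\phi\|_m\le\|e\|_m+Ch^{-m}\|Pe\|_0$. ∎

Since $m\ge2$, (4) gives
$$\|v\|_{s,h}\le C\|v\|_0,\qquad\|Lv\|_{s,h}\le C\|v\|_2\qquad(v\in V).\tag{7}$$
Write $[\phi]^2=\int_0^T\|\phi(t)\|_{s,h}^2\,dt$. Then
$$[Rv]\le C\|v\|_{X^2}\qquad(v\in H^1(0,T;V)).\tag{8}$$

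Let $Q$ be either $P$, or $P_w$ under one of the hypotheses of Lemma 3 with $W=V$. Then
$$\|Q\phi-P\phi\|_0=\|Q(\phi-P\phi)\|_0\le C\|\phi-P\phi\|_{s,h}.$$
By (4), estimate (5) therefore holds for $Q$ whenever $a\ge s$ and $r\ge0$. In particular,
$$\begin{aligned}\|(1-Q)\phi\|_{s,h}&\le Ch^a\|\phi\|_a&&(s\le a\le\bar m),\\ \|L(1-Q)\phi\|_{s,h}&\le Ch^{a-2}\|\phi\|_a&&(s+2\le a\le\bar m),\end{aligned}\tag{9}$$
and hence
$$\|u-Qu\|_{X^2}+[R(u-Qu)]\le Ch^{\sigma-2}\|u\|_{X^\sigma}.\tag{10}$$

## 4. Proof of Theorem 1

For $v\in H^1(0,T;V)$, combining (F2), (3) and (8) gives
$$\|v\|_{X^2}^2\le C\int_0^T|Rv|_Y^2\,dt+C(h_Y/h)^{\min(s,1)}\|v\|_{X^2}^2+C\|v(0)\|_1^2 .$$
For small $c_0$, the middle term is absorbed. By (4) and Lemma 3,
$$\|v\|_{X^2}^2\le C\Big(\int_0^T|Rv|_Y^2\,dt+h^{-2}|v(0)|_Y^2\Big).\tag{11}$$
So the quadratic functional is coercive, and both versions of (LS) have unique minimizers.

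Let $\Theta=h^{\sigma-2}\|u\|_{X^\sigma}+\alpha h_Y^{d/2}h^{-1}\|g\|_m$. Recall that $\|g\|_{\sigma-1}\le C\|u\|_{X^\sigma}$. From $J_0(g_\alpha)\le J_0(Pg)$, together with (3), (5) and (9), we obtain
$$\|g_\alpha-Pg\|_0\le C|g_\alpha-Pg|_Y\le CJ_0(Pg)^{1/2}\le Ch\Theta .$$
Define the comparison function
$$v_*(t)=Pu(t)+e^{-t/h^2}(g_\alpha-Pg).$$
It satisfies $v_*(0)=g_\alpha$, so it is admissible in both versions. By (4), its second term has $X^2$-norm at most $Ch^{-1}\|g_\alpha-Pg\|_0\le C\Theta$. Hence (3), (8) and (10) give
$$\|u-v_*\|_{X^2}^2+\int_0^T|Rv_*-f|_Y^2\,dt\le C\Theta^2 .$$
Since $g_\alpha$ minimizes the quadratic $J_0$, we have $J_0(\chi)\ge J_0(g_\alpha)+|\chi-g_\alpha|_Y^2$ on $V$. Compare the values of the functional at $U$ and $v_*$, and cancel $h_Y^{-2}J_0(g_\alpha)$. This gives
$$\int_0^T|RU-f|_Y^2\,dt+h_Y^{-2}|U(0)-g_\alpha|_Y^2\le C\Theta^2 .$$
Applying (11) to $U-v_*$ and using $h_Y\le h$ gives $\|U-v_*\|_{X^2}\le C\Theta$. ∎

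## 5. Proof of Theorem 2

By (7), Lemma 3(a) applies to $V$. In particular, (MOL) is well defined.

**Stability.** Let $v\in H^1(0,T;V)$ with $v(0)=0$, and put $F=PRv$. Test this identity with $v+\dot v$. With $\mathcal A=(A\nabla v,\nabla v)$, we get
$$\tfrac12\tfrac d{dt}(\|v\|_0^2+\mathcal A)+\|\dot v\|_0^2+\mathcal A=(F,v+\dot v)+\tfrac12(\dot A\nabla v,\nabla v).$$
By Gronwall's lemma, $v$ and $\dot v$ are bounded in $L^2(0,T;L^2)$ by $C\|F\|_{L^2L^2}$. The same then holds for $P(1+L)v=F-\dot v+v$.

At a fixed time, put $\phi=(1+L)^{-1}P(1+L)v$. Then $v$ is the Ritz projection of $\phi$ for $1+L$. Céa's lemma and (5) give $\|v-P\phi\|_1\le Ch\|\phi\|_2$. By (4) and (5),
$$\|v\|_2\le C\|\phi\|_2\le C\|P(1+L)v\|_0 .$$
Thus $\|v\|_{X^2}\le C\|PRv\|_{L^2L^2}$. By Lemma 3 and (8), replacing $P$ with $P_w$ costs at most $C\varepsilon\|v\|_{X^2}$. For small $\varepsilon_0$ we conclude that
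$$\|v\|_{X^2}\le C\|P_wRv\|_{L^2L^2}.\tag{12}$$

**Error bound.** Normalize $\|u\|_{X^\sigma}=1$. The function $v=U-P_wu$ satisfies $v(0)=0$ and $P_wRv=P_wR(u-P_wu)$. By (12), (10) and (8), the residual $\phi=R(u-U)$ satisfies $[\phi]\le Ch^{\sigma-2}$.

Since $P_w\phi=0$, we can write $\phi=(1-P)\phi+(P-P_w)\phi$. By (5) and Lemma 3,
$$\|\phi(t)\|_{r-2}\le C(h^{2-r}+\varepsilon)\|\phi(t)\|_{s,h}.$$
Similarly, $g-P_wg=(1-P)g+(P-P_w)(g-Pg)$. Using (4), (5), (9) and Lemma 3,
$$\|g-P_wg\|_{r-1}\le Ch^{\sigma-r}+Ch^{-1}\varepsilon h^{\sigma-1}.$$
Now (F2) gives the asserted bound on $\|u-U\|_{X^r}$. Lemma 2 then gives (1).

**Lower bound in $N$.** Take any $N$-dimensional subspace of $H^r$. Some nonzero combination $u$ of the first $N+1$ Laplace eigenfunctions is $H^r$-orthogonal to it. Regard $u$ as a time-independent solution. By Weyl's law, its $X^r$-distance from all functions with values in that subspace is at least
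$$\sqrt T\,\|u\|_r\ge cN^{-(\sigma-r)/d}\|u\|_{X^\sigma}.$$
With $r=2$, this also proves that the order in Theorem 1 is optimal.

**Lower bound in $|Y|$.** Choose $2|Y|$ disjoint balls of radius $\eta\simeq|Y|^{-1/d}$. At least $|Y|$ of them miss $Y$. Let $f$ be $\eta^{\sigma-2}$ times the sum of nonnegative bumps in these balls, and let $g=0$. By (2) and (F2), $\|u\|_{X^\sigma}\le C$. On the other hand,
$$\int_Mu(t)=t\int_Mf\ge ct\eta^{\sigma-2}.$$
The solutions $u$ and $-u$ produce the same data. For one of them, the $X^r$ error is therefore at least $c\eta^{\sigma-2}$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Put $\mu=\tau/\gamma_0$, $B_\tau=1+\mu L$ and $W=B_\tau V$. By (7) and the spectral theorem,
$$\|B_\tau v\|_{s,h}\le C(\|v\|_0+\tau\|v\|_2)\le C\|B_\tau v\|_0\qquad(v\in V).$$
So Lemma 3 applies to $W$, uniformly in $\tau$. The scheme is well defined, and its normal equations are
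$$\Pi_w(\bar\partial U^n+LU^n-f(t_n))=0 .$$

For $p\le6$, BDF is strongly zero-stable and $A(\vartheta)$-stable for some $\vartheta>0$ [17]. That is, $\gamma(\zeta)/(1-\zeta)$ has no zeros in $|\zeta|\le1$, and $|\arg\gamma(\zeta)|\le\pi-\vartheta$ for $|\zeta|<1$. For $|\zeta|\le e^{-\tau}$, the number $z=\gamma(\zeta)/\tau$ therefore satisfies
$$|z|\simeq|1-\zeta|/\tau,\qquad c\le|z|\le C/\tau,\qquad|zx+y|\ge c(|z|x+y)\quad(x,y\ge0).\tag{13}$$
We complexify all spaces. The spectral theorem gives
$$|z|\|\phi\|_0+\|\phi\|_2\le C\|(z+L)\phi\|_0\qquad(\phi\in H^2).\tag{14}$$
The main step is the discrete analogue
$$|z|\|v\|_0+\|v\|_2\le C\|\Pi_w(z+L)v\|_0\qquad(v\in V).\tag{15}$$

**Proof of (15) in case (a).** Define
$$\mathfrak a(\phi,\psi)=((z+L)\phi,B_\tau\psi),\qquad\mathcal N(\phi)^2=|z|\|\phi\|_0^2+\|\phi\|_1^2+\tau\|\phi\|_2^2 .$$
Expanding $\mathfrak a$ and using (13) gives
$$|\mathfrak a(\phi,\psi)|\le C\mathcal N(\phi)\mathcal N(\psi),\qquad|\mathfrak a(\phi,\phi)|\ge c\mathcal N(\phi)^2 .$$
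Let $F=\Pi(z+L)v$, so that $\mathfrak a(v,\psi)=(F,B_\tau\psi)$ for $\psi\in V$. Take $\psi=v$ and use $\|B_\tau v\|_0\le C|z|^{-1/2}\mathcal N(v)$. This yields $|z|\|v\|_0\le C\|F\|_0$.

Next let $\phi=(z+L)^{-1}F$. Then $\mathfrak a(v-\phi,\psi)=0$ for $\psi\in V$. By (4), this orthogonality, (5) and (14),
$$\begin{aligned}(h^2+\tau)\|v-P\phi\|_2^2&\le C\mathcal N(v-P\phi)^2\le C\mathcal N(\phi-P\phi)^2\\&\le C\big(h^2|z|\|\phi\|_0\|\phi\|_2+(h^2+\tau)\|\phi\|_2^2\big)\\&\le C(h^2+\tau)\|F\|_0^2 .\end{aligned}$$
Since $\|P\phi\|_2\le C\|F\|_0$, this proves (15) with $\Pi$ in place of $\Pi_w$. By Lemma 3 and (7), passing to $\Pi_w$ costs $C\varepsilon(|z|\|v\|_0+\|v\|_2)$, which is absorbed for small $\varepsilon_0$.

**Proof of (15) in case (b).** Here $\Pi_w$ need not be close to $\Pi$. We show instead that $(z+L)v$ is close to $W$.

Put $\psi=B_\tau^{-1}v$. Since $(z+L)v=\mu^{-1}B_\tau v+(z-\mu^{-1})v$,
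$$(1-\Pi_w)(z+L)v=(z-\mu^{-1})(1-\Pi_w)B_\tau(1-P)\psi .$$
By Lemma 3, (9) and $\tau\ge h^2$, the $L^2$-norm of the right side is at most
$$C\tau^{-1}(h^2+\tau)h^s\|\psi\|_{s+2}\le Ch^s\|\psi\|_{s+2}.$$
For $\lambda\ge0$ we have $(1+\lambda)^{1/4}/(1+\mu\lambda)\le C\tau^{-1/4}$. The spectral theorem and (4), with $s>1/2$, therefore give
$$h^s\|\psi\|_{s+2}\le Ch^s\tau^{-1/4}\|v\|_{s+3/2}\le C(h^2/\tau)^{1/4}\|v\|_2 .$$
For large $C_0$, this term is absorbed in (14), which proves (15).

**Discrete maximal regularity.** We use generating functions, as in [14]. Let $e^n\in V$ vanish for $n<p$ and satisfy $\Pi_w(\bar\partial e^n+Le^n)=F^n$ for $p\le n\le T/\tau$. Set the remaining $F^n$ to zero and continue the recursion. As formal power series,
$$\Pi_w(\gamma(\zeta)/\tau+L)\sum e^n\zeta^n=\sum F^n\zeta^n .$$
By (15) and $\dim V=\dim W$, the operator on the left is invertible for $|\zeta|\le e^{-\tau}$. So the series converges in a neighborhood of this disc. Parseval's identity on $|\zeta|=e^{-\tau}$, with (13) and (15), gives
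$$\tau\sum_{n\le T/\tau}\Big(\Big\|\frac{e^n-e^{n-1}}\tau\Big\|_0^2+\|e^n\|_2^2\Big)\le C\exp(2T)\,\tau\sum_n\|F^n\|_0^2 .\tag{16}$$
The same bound holds for $\max_n\|e^n\|_1^2$, because
$$\|e^n\|_1^2-\|e^{n-1}\|_1^2\le2\|e^n-e^{n-1}\|_0\|e^n\|_2 .$$

**Error bound.** The errors $e^n=U^n-P_wu(t_n)$ satisfy the recursion with
$$F^n=\Pi_w\big[(1-P_w)\dot u+L(1-P_w)u+P_w(\dot u-\bar\partial u)\big](t_n).$$
By Lemma 3, (7), (9) and Taylor's formula, $\|F^n\|_0\le C(h^{\sigma-2}+\tau^p)\|u\|_*$.

Replacing $e^0,\dots,e^{p-1}$ by zero changes at most $p$ of the $F^n$, each by at most $C\tau^{-1}\max_{j<p}\|e^j\|_0$. This contributes $C\delta_0^2$ to (16). Adding the projection error $u-P_wu$ proves Theorem 3. ∎

**Proof of Corollary 4.** We use the following result of Bartel, Schäfer and Ullrich [15]. Let $E$ be spanned by $k$ functions on a finite set $Y$, and let $1+1/k<b\le|Y|/k$. Then some $Y'\subset Y$ with $|Y'|\le\lceil bk\rceil$ satisfies
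$$\frac1{|Y|}\sum_Y|\chi|^2\le\frac{Cb^3}{(b-1)^3}\frac1{|Y'|}\sum_{Y'}|\chi|^2\qquad(\chi\in E),$$
with an absolute constant $C$. If $b>|Y|/k$, we simply take $Y'=Y$.

For Theorem 1, apply this with $E=V+LV$ and $k=2N$. For Theorem 3(b), apply it with $E=W$ and $k=N$. In both cases restriction to $Y'$ is injective on an $N$-dimensional space, so $|Y'|\ge N\ge c|Y|$.

The restricted seminorm is therefore at least $c_b|\cdot|_Y$ on $E$, and it is at most $|\cdot|_Y$ on all functions. So (11), respectively the conclusions of Lemma 3(b) for $W$, remain valid, as does the first bound in (3). The proofs use no other property of the seminorm. ∎

## 7. Proof of Theorem 5

The idea is that $d^2/d\xi^2$ is nilpotent on polynomials. Concentrating the points on one polynomial piece of a spline makes the discrete operator a perturbed Jordan block. Its eigenvalues then spread in $m$ equally spaced directions.

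**Step 1: a spline space.** Let $\mathcal S$ consist of the odd, $2(m+1)$-periodic $C^{2m-2}$ splines of degree $2m-1$ with integer knots. For $v\in\mathcal S$, the derivative $v^{(2m)}$ is an odd periodic combination of Dirac masses, so it has no mass at $0$ or $m+1$. Thus $\dim\mathcal S=m$, and with $\omega=\pi/(m+1)$ a basis is
$$\beta_j(\xi)=\sum_{n\ge1}n^{-2m}\sin(\omega nj)\sin(\omega n\xi),\qquad1\le j\le m .$$

On $[0,1]$, each $v\in\mathcal S$ is an odd polynomial. If this polynomial vanishes, then $v=\sum_{j=1}^mc_j(\xi-j)_+^{2m-1}$ on $[0,m+1]$. The even derivatives of $v$ vanish at $m+1$, so
$$\sum_jc_j(m+1-j)^{2i-1}=0\qquad(1\le i\le m).$$
This Vandermonde system forces $v=0$. Hence $\mathcal S$ has a basis $v_1,\dots,v_m$ with $v_i=\xi^{2i-1}$ on $[0,1]$. By the reflection $\xi\mapsto m+1-\xi$, no nonzero element of $\mathcal S$ vanishes identically on $[m,m+1]$.

The function $v_1''$ does not vanish identically on $[m,m+1]$ either. Indeed, $v_1''=\sum_{j=1}^mc_j(\xi-j)_+^{2m-3}$ on $[0,m+1]$, and the polynomials $(\xi-j)^{2m-3}$ are linearly independent because $m\le2m-2$. Vanishing on $[m,m+1]$ would thus give $v_1=\xi$ on $[0,m+1]$, contradicting $v_1(m+1)=0$.

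**Step 2: an unstable density.** For a density $\varrho$ on $[0,m+1]$, define
$$\mathbf G(\varrho)_{ij}=\int v_iv_j\varrho,\qquad\mathbf H(\varrho)_{ij}=\int v_iv_j''\varrho .$$
For $\varrho_0=1_{[0,1]}$, the matrix $\mathbf G^{-1}\mathbf H$ represents $d^2/d\xi^2$ on odd polynomials of degree at most $2m-1$. It is nilpotent of rank $m-1$. The right null vector of $\mathbf H(\varrho_0)$ corresponds to $v_1$. Let $v_*\in\mathcal S\setminus\{0\}$ correspond to its left null vector.

By Step 1, $v_*v_1''$ is a nonzero polynomial on $[m,m+1]$. So there is a continuous $\varrho_1>0$ on $[0,m+1]$ with $\int v_*v_1''\varrho_1\ne0$. Put $\varrho=\varrho_0+t\varrho_1$.

The adjugate of $\mathbf H(\varrho_0)$ is a nonzero multiple of the outer product of its two null vectors. Jacobi's formula therefore shows that $\det\mathbf H(\varrho)$ has a simple zero at $t=0$. Hence the characteristic polynomial of $\mathbf G^{-1}\mathbf H$ is
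$$\lambda^m+O(t)\lambda^{m-1}+\dots+O(t)\lambda+\kappa_0t+O(t^2),\qquad\kappa_0\ne0 .$$
As $t\downarrow0$, its roots divided by $t^{1/m}$ tend to the $m$-th roots of $-\kappa_0$. Since $m\ge3$, one of these has positive real part.

Fix a small $t>0$. Then $\varrho$ is bounded above and below by positive constants, and $\mathbf G^{-1}\mathbf H$ has an eigenvalue with positive real part.

**Step 3: the point sets.** Use the coordinate $\xi=kx/\omega$ on the circle. Let $Z_k$ consist of the points with integer $\xi$, so that $x=2h\xi$. Let $\xi_1,\dots,\xi_\ell$ be the $(i-\frac12)/\ell$ quantiles of the normalized density $\varrho$. Let $Y_{k,\ell}$ consist of the points $\pm\xi_i+2(m+1)\mathbb Z$.

In the variable $\xi$, all gaps of $Y_{k,\ell}$ are comparable to $1/\ell$. So the mesh ratio is bounded uniformly in $k$ and $\ell$. For large $\ell$, both schemes are well defined by Lemma 3(b).

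The maps $x\mapsto-x$ and $x\mapsto x+2\pi/k$ preserve $\Psi$, $L$ and both point sets. Both schemes therefore preserve the space of odd, $2\pi/k$-periodic elements of $V$. If $\Psi(x,y)=\sum_n\psi_ne^{in(x-y)}$, this space has the basis
$$\beta_{j,k}(\xi)=\sum_{n\ge1}\frac{\psi_{nk}}{\psi_k}\sin(\omega nj)\sin(\omega n\xi),\qquad1\le j\le m .$$
By (6), $n^{2m}\psi_n$ has a positive limit. Dominated convergence gives $\beta_{j,k}\to\beta_j$ in $C^2$ as $k\to\infty$.

Put $\mathbf A=\ell^{-1/2}(\beta_{j,k}(\xi_i))_{ij}$, $\mathbf B=\ell^{-1/2}(\beta_{j,k}''(\xi_i))_{ij}$ and $\tau'=\tau/(2h)^2$. On the invariant subspace, (MOL) has the matrix $(2h)^{-2}\mathbf A^\dagger\mathbf B$. The one-step map of (BDF) with $p=1$ is
$$(\mathbf A-\tau'\mathbf B)^\dagger\mathbf A=I+\tau'(\mathbf A-\tau'\mathbf B)^\dagger\mathbf B .$$
The entries of $\mathbf A^T\mathbf A$, $\mathbf A^T\mathbf B$ and $\mathbf B^T\mathbf B$ are Riemann sums for the normalized density, with uniformly convergent integrands. Hence, as $(1/k,1/\ell,\tau')\to0$, the matrix $(\mathbf A-\tau'\mathbf B)^\dagger\mathbf B$ tends to a matrix similar to $\mathbf G^{-1}\mathbf H$. Continuity of eigenvalues proves assertions 1 and 2.

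**Step 4: smooth data.** For $v\in V$ and $0<\eta<1$, Lemma 3(b) and (4) give
$$\|v-P_wS_{\eta h}v\|_0\le C\|v-S_{\eta h}v\|_{s,h}\le C\eta^2h^{s+2}\|v\|_{s+2}\le C\eta^2\|v\|_0 .$$
Fix $\eta$ with $C\eta^2\le1/2$. Then $P_wS_{\eta h}$ has an inverse of norm at most $2$ on $V$. Every $v\in V$ therefore equals $P_wg$ for some smooth $g$ with $\|g\|_a\le C_ah^{-a}\|v\|_0$ for all $a\ge0$.

By assertions 1 and 2, the map from $g$ to the numerical solution at time $T$ has norm at least $c_ah^a\exp(cTh^{-2})$ from $H^a$ to $L^2$. For every $a$, this tends to infinity with $k$. These maps are thus not equicontinuous on the Fréchet space $C^\infty(M)$, and the Banach–Steinhaus theorem gives assertion 3. ∎
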